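# Lattice counterexamples for sums-differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sums-differences exponent for the slopes $0,1,\infty$ is at least $\log 12/\log 4=1.79248\ldots$. Lemm's 2014 bound $1.77898$ had since been improved only in the eighth decimal place. For the slopes $0,1,2,\infty$ we prove the lower bound $\log 50/\log 10=1.69897\ldots$. Both bounds come from one construction, which uses lattice points in high-dimensional Euclidean balls. The proofs are self-contained and need no computer.

## 1. Introduction

For $r\in\mathbb Q$ put $\pi_r(x,y)=x+ry$, and put $\pi_\infty(x,y)=y$. Let $R\subset\mathbb Q\cup\{\infty\}$ be a finite set of at least two slopes, and let $s\notin R$ be another slope. The *sums-differences exponent* $\mathrm{SD}(R;s)$ is the least $\alpha$ such that
$$|\pi_s(E)|\le\Big(\max_{r\in R}|\pi_r(E)|\Big)^{\alpha}$$
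for every finite nonempty $E\subset\mathbb Q^2$. Bourgain [1] introduced such inequalities to bound the dimension of Kakeya sets. The two classical cases are
$$C_3=\mathrm{SD}(\{0,1,\infty\};-1),\qquad C_4=\mathrm{SD}(\{0,1,2,\infty\};-1).$$

### Previous results

**Lower bounds.** Ruzsa showed that $C_3\ge\log 27/\log(27/4)\approx1.726$ (see [7]). Lemm [7] used non-uniform measures to prove $C_3>1.77898$ and $C_4>1.61226$.

Georgiev, Gómez-Serrano, Tao and Wagner [4], using AlphaEvolve, improved the first bound in the eighth decimal place and raised the second to $1.668$. The paper [3], dated October 2026, still lists approximately $1.779$ as the record for $C_3$. For $C_4$, numerical examples giving about $1.6747$ have been reported in the online repository [2]. (This last figure is quoted from memory and is not used in any proof.)

**Upper bounds.** Katz and Tao [5] proved $C_3\le 11/6$ and $C_4\le 7/4$. In 2026 the first bound was lowered to $1.82729\ldots$ by Tomar (as reported in [3]), and then to $1.82634\ldots$ by Farnamfar [3]. With arbitrarily many slopes, Katz and Tao [6] proved $\inf_R\mathrm{SD}(R;-1)\le1.67513\ldots$.

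### New results

**Theorem 1.** *For every $n\ge2$ there is a finite set $E\subset\mathbb Z^2$ on which $\pi_{-1}$ is injective, with*
$$|E|\ge\tfrac19\,12^{n/2},\qquad |\pi_r(E)|\le 27\,e^{3\sqrt n/2}\,4^{n/2}\quad(r=0,1,\infty).$$
*Consequently*
$$C_3\ge\frac{\log12}{\log4}=1.79248\ldots$$

**Theorem 2.** *For every even $n\ge2$ there is a finite set $E\subset\mathbb Z^2$ on which $\pi_{-1}$ is injective, with*
$$|E|\ge\tfrac19\,50^{n/2},\qquad |\pi_r(E)|\le 36\,e^{3\sqrt n/2}\,10^{n/2}\quad(r=0,1,2,\infty).$$
*Consequently*
$$C_4\ge\frac{\log50}{\log10}=1.69897\ldots$$

| | Lemm [7] | Best previous lower bound | **This paper** | Best upper bound |
|---|---|---|---|---|
| $C_3$ | 1.77898 | ≈ 1.779 [4] | **1.79248…** | 1.82634… [3] |
| $C_4$ | 1.61226 | 1.668 [4]; ≈ 1.6747 [2] | **1.69897…** | 1.75 [5] |

Each theorem closes more than a quarter of the remaining gap. We do not determine the exact value of either constant. Theorem 2 also shows that no argument using only the slopes $0,1,2,\infty$ can reach the many-slope exponent $1.67513\ldots$ of [6].

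The same bounds hold in the entropy formulation of [7]. Indeed, if $(X,Y)$ is uniform on $E$, then $H(X-Y)=\log|E|$ and $H(\pi_r(X,Y))\le\log|\pi_r(E)|$.

The bound for $C_3$ is one case of a formula valid for every rational target slope.

**Theorem 3.** *Let $a,b$ be coprime integers with $ab(a-b)\ne0$, and put $Q=a^2-ab+b^2$. Then*
$$\mathrm{SD}(\{0,1,\infty\};a/b)\ \ge\ 2-\frac{\log(4/3)}{\log(4Q/3)}\ \ge\ \frac{\log 12}{\log 4}.$$

Tao [9] proved that $2-\mathrm{SD}(\{0,1,\infty\};a/b)$ has order $1/\log(2+|a|+|b|)$, and he gave an asymptotic lower bound for the exponent as $b\to\infty$. Theorem 3 gives an explicit bound, with no error term, at every individual slope.

Theorem 1 also applies to Erdős's question of how many common differences the three-term progressions in a set of integers can have.

**Corollary 4.** *There is an absolute constant $c$ such that, for all large $N$, some set of $N$ integers contains three-term arithmetic progressions with at least*
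$$N^{\log12/\log4}\,e^{-c\sqrt{\log N}}$$
*distinct positive common differences.*

### The idea and its sources

This paragraph is motivation only. Take a generic lattice in $\mathbb R^n$, scaled so that a ball of radius $L$ contains about $L^n$ lattice points. Such a lattice has a point within distance about $1$ of a typical point of space. For each lattice vector $d$ of length at most $\sqrt{12}$, choose a lattice point $x=-d/2+e$ with $|e|\lesssim1$, and put $y=x+d=d/2+e$. In high dimension $e$ is almost orthogonal to $d$. So $x$ and $y$ have length at most about $\sqrt{3+1}=2$, and so does $x+y=2e$. This gives $12^{n/2}$ differences from only $4^{n/2}$ values of each of $x$, $y$ and $x+y$.

Approximately Gaussian distributions on $\mathbb Z^2$ were found numerically in [4], and they motivated Tao's lower bounds for slopes of large height [9]. Rounding to a randomly translated high-dimensional lattice is the "dithered quantization" of information theory, where nested lattices are also standard [10]. Lemma 5 below is a form of the Minkowski–Hlawka theorem, proved by the usual averaging modulo a prime (compare [8]). Our contribution is to apply these tools to sums-differences, where they make the Euclidean computation valid even for the smallest slopes.

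## 2. A lattice that covers a third of space

Fix $n\ge2$. All lattices have full rank in $\mathbb R^n$. Let $B$ be the closed Euclidean ball of **volume one** centred at the origin, and let $\rho$ be its radius.

Let $\Gamma$ be a lattice, $K$ a bounded measurable set, and $u$ a uniform point of $\mathbb R^n/\Gamma$. Tiling $\mathbb R^n$ by fundamental domains gives
$$\mathbb E\,|(\Gamma+u)\cap K|=\frac{\operatorname{vol}K}{\operatorname{covol}\Gamma}.\tag{1}$$

**Lemma 5.** *There is a lattice $\Lambda$ of covolume one such that, for $u$ uniform on $\mathbb R^n/\Lambda$,*
$$\mathbb P\big((\Lambda+u)\cap B\neq\emptyset\big)\ge\tfrac13 .$$

*Proof.* Put $f(z)=\operatorname{vol}(B\cap(B+z))$. This function is continuous and nonnegative, vanishes for $|z|>2\rho$, and satisfies $f(0)=\int f=1$.

Let $p$ be a large prime, and put $\eta=p^{-(n-1)/n}$. Choose a one-dimensional subspace $\ell\subset\mathbb F_p^n$ uniformly at random, and set
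$$\Lambda_\ell=\eta\,\{m\in\mathbb Z^n: m\bmod p\in\ell\}.$$
This lattice has covolume $\eta^np^{n-1}=1$.

For large $p$ we have $\eta p=p^{1/n}>2\rho$, so $f(\eta m)=0$ for every nonzero $m\in p\mathbb Z^n$. If $m\notin p\mathbb Z^n$, then $m\bmod p$ lies in $\ell$ with probability $(p-1)/(p^n-1)\le p^{1-n}=\eta^n$. Hence
$$\mathbb E\sum_{\lambda\in\Lambda_\ell\setminus\{0\}}f(\lambda)\le\eta^n\sum_{m\in\mathbb Z^n}f(\eta m).$$
The right side is a Riemann sum, and it tends to $\int f=1$ as $p\to\infty$. We can therefore choose $p$ and $\ell$ so that $\Lambda=\Lambda_\ell$ satisfies $\sum_{\lambda\in\Lambda}f(\lambda)\le3$, including the term $\lambda=0$.

Let $W=|(\Lambda+u)\cap B|$. By (1), $\mathbb EW=1$. Also
$$\mathbb EW^2=\sum_{\lambda\in\Lambda}\int_{\mathbb R^n}1_B(z)\,1_B(z-\lambda)\,dz=\sum_{\lambda\in\Lambda}f(\lambda)\le3 .$$
By Cauchy–Schwarz, $\mathbb P(W>0)\ge(\mathbb EW)^2/\mathbb EW^2\ge1/3$. ∎

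## 3. The construction

From now on $\Lambda$ is the lattice of Lemma 5. Suppose that $M\supseteq\Lambda$ is a lattice and that $t\in\mathbb Q$ has denominator $q$. Then $\Lambda\subseteq\Lambda+tM\subseteq q^{-1}M$, so $\Lambda+tM$ is a lattice too.

**Proposition 6.** *Let $M\supseteq\Lambda$ be a lattice, let $T\subset\mathbb Q$ be finite and nonempty, and let $\xi\in\mathbb R$ and $\sigma>0$. There is a finite set $G\subset\mathbb Z^2$, whose points have distinct second coordinates, such that*
$$|G|\ge\tfrac19\,\sigma^n\,[M:\Lambda]\tag{2}$$
*and, for every $t\in T$,*
$$\big|\{x+td:(x,d)\in G\}\big|\le 9|T|\,e^{3\sqrt n/2}\,\big(1+\sigma^2(t-\xi)^2\big)^{n/2}\,[\Lambda+tM:\Lambda].\tag{3}$$

*Proof.* We build the pairs $(x,d)$ in $\mathbb R^n\times\mathbb R^n$ and then map them to $\mathbb Z^2$. Put $\varepsilon=3/\sqrt n$.

**Step 1: the differences.** The covolume of $M$ is $1/[M:\Lambda]$. By (1) we can fix $v\in\mathbb R^n$ such that the finite set $D=(M+v)\cap\sigma B$ satisfies
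$$|D|\ge\sigma^n[M:\Lambda].$$

**Step 2: almost orthogonal rounding.** For $d\in D$ let
$$B_d=\{z\in B:|\langle z,d\rangle|\le\varepsilon\rho|d|\}.$$
By rotational symmetry, $\int_B\langle z,d\rangle^2\,dz\le\rho^2|d|^2/n$. Markov's inequality gives
$$\operatorname{vol}(B\setminus B_d)\le\frac1{n\varepsilon^2}=\frac19 .$$
This also holds for $d=0$, since $B_0=B$.

Choose $u$ uniformly from a fundamental domain of $\Lambda$. Call $d\in D$ *good* if there is an $x\in\Lambda+u$ with $x+\xi d\in B_d$. For each good $d$, choose one such $x$ and call it $x_d$.

For fixed $d$, the point $u+\xi d$ is uniform modulo $\Lambda$. By Lemma 5, the coset $\Lambda+u+\xi d$ meets $B$ with probability at least $1/3$. By (1), it meets $B\setminus B_d$ with probability at most $1/9$. So $d$ is good with probability at least $2/9$.

Let $P$ be the probability that at least $|D|/9$ elements of $D$ are good. The expected proportion of good elements is at least $2/9$ and at most $P+(1-P)/9$. Therefore
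$$P\ge\tfrac18.\tag{4}$$

**Step 3: the projections.** For $t\in T$ put
$$s_t=\sigma|t-\xi|,\qquad L_t=\sqrt{(1+\varepsilon)(1+s_t^2)},\qquad\Lambda_t=\Lambda+tM .$$
Let $d$ be good, and write $z=x_d+\xi d\in B_d$. Since $|z|\le\rho$ and $|d|\le\sigma\rho$,
$$|x_d+td|^2=|z+(t-\xi)d|^2\le\rho^2\,(1+2\varepsilon s_t+s_t^2)\le\rho^2L_t^2 .$$
The last inequality uses $2s_t\le1+s_t^2$. Thus $x_d+td$ lies in the set
$$A_t=(\Lambda_t+u+tv)\cap L_tB .$$

Since $\Lambda\subseteq\Lambda_t$, the point $u+tv$ is uniform modulo $\Lambda_t$. By (1),
$$\mathbb E|A_t|=L_t^n\,[\Lambda_t:\Lambda]\le e^{3\sqrt n/2}\,(1+s_t^2)^{n/2}\,[\Lambda_t:\Lambda].$$
By Markov's inequality and a union bound, the probability that $|A_t|>9|T|\,\mathbb E|A_t|$ for some $t\in T$ is at most $1/9$.

Since $1/9<1/8$, by (4) we can fix $u$ so that both of the following hold:

- at least $|D|/9$ elements of $D$ are good;
- for each $t\in T$, $|A_t|$ is at most the right side of (3).

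**Step 4: passage to the integers.** Let $m_1,\dots,m_n$ be a basis of $M$. For an integer $J$, define a $\mathbb Q$-linear map on the rational span of $M$ by
$$\varphi\Big(\sum_i c_im_i\Big)=\sum_i c_iJ^{i}.$$
It maps $M$ into $\mathbb Z$. A nonzero polynomial has finitely many roots, so we can choose $J$ to make $\varphi$ injective on the finite set $D-v\subset M$.

For good $d$ we have $x_d-u\in\Lambda\subseteq M$. Hence
$$G=\big\{\big(\varphi(x_d-u),\,\varphi(d-v)\big): d\text{ good}\big\}$$
is a subset of $\mathbb Z^2$. Distinct good $d$ give distinct second coordinates, and (2) follows. Finally,
$$\varphi(x_d-u)+t\,\varphi(d-v)\in\varphi(A_t-u-tv),$$
and this set has at most $|A_t|$ elements. This proves (3). ∎

## 4. Proofs of the main results

For Theorems 1 and 2, take $G$ from Proposition 6 and put
$$E=\{(x,x+d):(x,d)\in G\}.$$
We have $\pi_{-1}(x,x+d)=-d$, so $\pi_{-1}$ is injective on $E$, and $|E|=|G|$. The other projections of $(x,x+d)$ are
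$$\pi_0=x,\qquad \pi_1=2\big(x+\tfrac12d\big),\qquad\pi_2=3\big(x+\tfrac23d\big),\qquad\pi_\infty=x+d .$$
So the slopes $r=0,1,2,\infty$ correspond in (3) to $t=0,\frac12,\frac23,1$ respectively.

### Proof of Theorem 1

Take
$$M=\Lambda,\qquad T=\{0,\tfrac12,1\},\qquad\xi=\tfrac12,\qquad\sigma=\sqrt{12}.$$
Then (2) gives $|E|\ge12^{n/2}/9$. The quantities in (3) are as follows.

| $t$ | $1+\sigma^2(t-\xi)^2$ | $\Lambda+tM$ | index over $\Lambda$ |
|---|---|---|---|
| $0$ | $4$ | $\Lambda$ | $1$ |
| $1/2$ | $1$ | $\frac12\Lambda$ | $4^{n/2}$ |
| $1$ | $4$ | $\Lambda$ | $1$ |

In each row the right side of (3) equals $27e^{3\sqrt n/2}4^{n/2}$. Hence
$$C_3\ge\frac{\frac n2\log12-\log9}{\frac n2\log4+\frac32\sqrt n+\log27}.$$
Let $n\to\infty$. ∎

### Proof of Theorem 2

Here we choose $M$ halfway between $\Lambda$ and $\frac12\Lambda$. Let $\lambda_1,\dots,\lambda_n$ be a basis of $\Lambda$, and let $M$ be the lattice with basis
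$$\tfrac12\lambda_1,\ \dots,\ \tfrac12\lambda_{n/2},\ \lambda_{n/2+1},\ \dots,\ \lambda_n .$$
Then $2M\subseteq\Lambda\subseteq M$ and $[M:\Lambda]=2^{n/2}$. Take
$$T=\{0,\tfrac12,\tfrac23,1\},\qquad\xi=\tfrac35,\qquad\sigma=5 .$$
Then (2) gives $|E|\ge5^n2^{n/2}/9=50^{n/2}/9$. Since $\sigma(t-\xi)=5t-3$, the quantities in (3) are as follows.

| $t$ | $1+(5t-3)^2$ | a lattice containing $\Lambda+tM$ | its index over $\Lambda$ |
|---|---|---|---|
| $0$ | $10$ | $\Lambda$ | $1$ |
| $1/2$ | $5/4$ | $\frac12M$ | $8^{n/2}$ |
| $2/3$ | $10/9$ | $\frac13\Lambda$ | $9^{n/2}$ |
| $1$ | $5$ | $M$ | $2^{n/2}$ |

The third row uses $2M\subseteq\Lambda$. Since
$$10\cdot1=\tfrac54\cdot8=\tfrac{10}9\cdot9=5\cdot2=10,$$
the right side of (3) is at most $36e^{3\sqrt n/2}10^{n/2}$ in every row. Letting $n\to\infty$ through even integers gives $C_4\ge\log50/\log10$. ∎

### Proof of Theorem 3

Choose integers $k,l$ with $bk+al=1$, and define
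$$\mathbf q=(-a,\ b,\ a-b),\qquad\mathbf p=(k,\ l,\ -k-l).$$
Both vectors lie in the plane $\Pi\subset\mathbb R^3$ of vectors with coordinate sum zero. Every $q_j$ is nonzero, $|\mathbf q|^2=2Q$, and $\mathbf q\times\mathbf p=-(1,1,1)$.

Choose $\xi\in\mathbb R$ so that $\mathbf w=\mathbf p-\xi\mathbf q$ is orthogonal to $\mathbf q$. Then $|\mathbf q|^2|\mathbf w|^2=|\mathbf q\times\mathbf p|^2=3$. Put $\sigma=|\mathbf q|/|\mathbf w|$, so that $\sigma^2=4Q^2/3$.

The vectors $\mathbf q/|\mathbf q|$ and $\mathbf w/|\mathbf w|$ form an orthonormal basis of $\Pi$. The orthogonal projection of each standard basis vector onto $\Pi$ has squared length $2/3$. With $t_j=p_j/q_j$, it follows that for $j=1,2,3$,
$$q_j^2\big(1+\sigma^2(t_j-\xi)^2\big)=q_j^2+\sigma^2w_j^2=|\mathbf q|^2\Big(\frac{q_j^2}{|\mathbf q|^2}+\frac{w_j^2}{|\mathbf w|^2}\Big)=\frac{4Q}3.\tag{5}$$

Apply Proposition 6 with $M=\Lambda$, $T=\{t_1,t_2,t_3\}$ and these $\xi,\sigma$. Put
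$$E=\{(-ax+kd,\ bx+ld):(x,d)\in G\}.$$
At the point of $E$ coming from $(x,d)$ we have $\pi_{a/b}=d/b$. By (2),
$$|\pi_{a/b}(E)|\ge\tfrac19\,(4Q^2/3)^{n/2}.$$
At the same point, the values of $\pi_0$, $\pi_\infty$ and $-\pi_1$ are $q_j(x+t_jd)$ for $j=1,2,3$. Also $[\Lambda+t_j\Lambda:\Lambda]\le|q_j|^n$. By (3) and (5),
$$|\pi_r(E)|\le27\,e^{3\sqrt n/2}\,(4Q/3)^{n/2}\qquad(r=0,1,\infty).$$
Letting $n\to\infty$ gives
$$\mathrm{SD}(\{0,1,\infty\};a/b)\ge\frac{\log(4Q^2/3)}{\log(4Q/3)}=2-\frac{\log(4/3)}{\log(4Q/3)}.$$

Three nonzero integers with sum zero cannot all be $\pm1$, so $2Q=|\mathbf q|^2\ge6$. The bound above increases with $Q$ and equals $\log12/\log4$ at $Q=3$. ∎

### Proof of Corollary 4

Let $n$ be the largest integer with $81e^{3\sqrt n/2}2^n\le N$. Then $2^n\ge Ne^{-O(\sqrt{\log N})}$. Take $E$ from Theorem 1, and let
$$A=\bigcup_{(x,y)\in E}\{2x,\ x+y,\ 2y\}.$$
Then $|A|\le N$, and we add arbitrary integers to make $|A|=N$.

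The progression $2x,\ x+y,\ 2y$ has common difference $y-x$, and these differences are distinct for distinct points of $E$. So at least $(|E|-1)/2$ positive common differences occur in $A$. Since $|E|\ge\frac19(2^n)^{\log12/\log4}$, the corollary follows. ∎
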